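\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hT}{\widehat{BT}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nz}{\newline}

\begin{document}

\title[Vector bundles over Davis-Januszkiewicz spaces]
{Vector bundles over Davis-Januszkiewicz spaces, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Notbohm proved that the Davis-Januszkiewicz space of an $(n-1)$-dimensional
simplicial complex carries a distinguished complex vector bundle of dimension $n$,
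and that characteristic classes determine this bundle and its realification up to
isomorphism. We give a short proof by induction on the number of vertices. It uses
no higher derived limits, and it treats complex and real bundles and all primes
together. We also construct explicitly all oriented $2n$-dimensional bundles with
the same Pontrjagin classes, and we recover the classification of their complex
structures.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In \cite{daja}, Davis and Januszkiewicz attached to a finite simplicial complex $K$
a space $DJ(K)$ whose cohomology is the Stanley-Reisner algebra of $K$. This space
comes with one complex line bundle for each vertex. Their sum $\lambda$ describes,
up to stable isomorphism, the Borel construction of the tangent bundle of a
quasitoric manifold. Notbohm \cite{no} removed from $\lambda$ the largest possible
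trivial summand and showed that what remains can be recognized by its
characteristic classes. Since $DJ(K)$ has cells in arbitrarily high dimensions, no
bundle over it lies in the stable range, and his proof goes through a calculation
of higher derived limits. We will replace that calculation by an induction on the
vertices of $K$.

We begin with notation. Let $K$ be a simplicial complex of dimension $n-1\geq 0$
with vertex set $[m]=\{1,\dots,m\}$. The empty set counts as a face, and $M_K$ is
the set of faces with $n$ vertices. For $\alpha\subseteq[m]$ put
$v_\alpha=\prod_{i\in\alpha}v_i$. Then
$$
H^*(DJ(K);\Z)=\Z[K]=\Z[v_1,\dots,v_m]/(v_\alpha:\alpha\notin K),\qquad \deg v_i=2 .
$$
We write $\C^k$ and $\R^k$ for trivial bundles, and $\eta_\R$ for the oriented real
bundle underlying a complex bundle $\eta$. The letters $c$, $p$ and $e$ stand for
the total Chern class, the total Pontrjagin class and the Euler class. To agree
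with \cite{no} we use the sign convention $p_i(\rho)=c_{2i}(\rho\otimes\C)$. The
classes of $\lambda$ and $\lambda_\R$ are then
$$
c(K)=\prod_{i=1}^m(1+v_i)\qquad\text{and}\qquad p(K)=\prod_{i=1}^m(1-v_i^2).
$$
The four theorems below are due to Notbohm. The first two form the main result
of \cite{no}.

\begin{thm}\label{thm1}
There is an $n$-dimensional complex vector bundle $\xi$ over $DJ(K)$ with
$\xi\oplus\C^{m-n}\cong\lambda$. It satisfies $c(\xi)=c(K)$ and $p(\xi_\R)=p(K)$,
and neither $c_n(\xi)$ nor $p_n(\xi_\R)$ vanishes.
\end{thm}

Isomorphisms of oriented bundles preserve the orientation unless we say otherwise.

\begin{thm}\label{thm2}
Over $DJ(K)$, let $\eta$ be a complex vector bundle of dimension $r$ and let $\rho$
be an oriented real vector bundle of dimension $s$.
\nz
(i) If $c(\eta)=c(K)$, then $r\geq n$ and $\eta\cong\xi\oplus\C^{r-n}$.
\nz
(ii) If $p(\rho)=p(K)$, then $s\geq 2n$. Moreover $\rho\cong\xi_\R\oplus\R^{s-2n}$
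for $s>2n$, and $\rho\oplus\R\cong\xi_\R\oplus\R$ for $s=2n$.
\nz
(iii) If $s=2n$, $p(\rho)=p(K)$ and $e(\rho)=e(\xi_\R)$, then $\rho\cong\xi_\R$.
\end{thm}

Other Euler classes occur in dimension $2n$. Given $\omega\colon M_K\to\{\pm1\}$,
put $e_\omega(K)=\sum_{\mu\in M_K}\omega(\mu)v_\mu$.

\begin{thm}\label{thm3}
For each $\omega\colon M_K\to\{\pm1\}$ there is an oriented $2n$-dimensional bundle
$\rho_\omega$ over $DJ(K)$ with $p(\rho_\omega)=p(K)$ and
$e(\rho_\omega)=e_\omega(K)$. Every oriented $2n$-dimensional bundle over $DJ(K)$
with total Pontrjagin class $p(K)$ is isomorphic to exactly one $\rho_\omega$.
\end{thm}

A \emph{complex structure} for $\rho$ is an isomorphism class of complex bundles
$\eta$ such that $\eta_\R\cong\rho$ as unoriented bundles. Given
$f\colon[m]\to\{\pm1\}$, put $e_f(K)=\sum_{\mu\in M_K}\prod_{i\in\mu}(f(i)v_i)$.

\begin{thm}\label{thm4}
Let $\rho$ be an oriented $2r$-dimensional bundle over $DJ(K)$ with $p(\rho)=p(K)$.
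\nz
(i) For $r=n$, the complex structures for $\rho$ correspond bijectively to the
functions $f\colon[m]\to\{\pm1\}$ with $e(\rho)=\pm e_f(K)$. In particular, $\rho$
has a complex structure exactly when such a function exists.
\nz
(ii) For $r>n$, the bundle $\rho$ has $2^m$ complex structures.
\end{thm}

\begin{rem}
The condition $s=2n$ in Theorem \ref{thm2}(iii) is misprinted as $s=n$ in the arXiv
version of \cite{no}. Also, $M_K$ is defined there as the set of maximal faces. For
pure complexes this is our definition. In general ours is the one for which
$e_\omega(K)$ has degree $2n$. We do not assume that $K$ is pure.
\end{rem}

The only earlier proof of the uniqueness statements that we know is the one in
\cite{no}. It applies the obstruction theory of Bousfield-Kan \cite{boka} and
Wojtkowiak \cite{wojtkowiak} to the diagram of all faces of $K$. The obstruction
groups are higher limits of homotopy groups of mapping spaces. They are shown to
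vanish by filtering the functors, expressing the layers through the cohomology of
links, and distinguishing cases according to the structure group, the degree and
the prime. The bundles $\rho_\omega$ come from the same obstruction theory and an
arithmetic square.

Our argument studies the operation of adding a trivial complex line, viewed as a
map between spaces of bundles. We show that its homotopy fibers are highly
connected (Proposition \ref{stabilization}). This statement is suited to induction.
If we cut $K$ into the star and the deletion of a vertex, then the fiber for the
star is a fiber for the link in one dimension less, and the fibers glue by a
homotopy pull back. Uniqueness follows from the same pull back square. For
$2n$-dimensional real bundles the induction gives the upper bound $2^{|M_K|}$ for
the number of isomorphism classes, and an explicit formula produces that many
bundles. Thus Euler classes play no role in the induction.

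Several ingredients are taken from earlier work. Like \cite{no}, we rely on the
description of maps from the classifying space of a torus \cite{no1}, which builds
on work of Dwyer and Zabrodsky \cite{dwza}. It is stated as Theorem \ref{facts} and
is the only deep result we use. We need its part on mapping spaces only for the
circle. The passage to completions (Lemma \ref{mono}) is from \cite{no}, and so is
the idea of combining centralizers with the stability of the classical groups. The
construction of $\xi$ from a Vandermonde matrix is that of \cite[Section 3]{no}, in
a form dual to the one of Dobrinskaya, M{\o}ller and Notbohm
\cite[Section 4]{dmn}. We obtain $\rho_\omega$ by using one more row of the matrix.
Cutting along the link of a vertex is a common device for polyhedral products; see
for instance \cite{grth}. Kustarev \cite{kustarev} proved a counterpart of the
criterion in Theorem \ref{thm4}(i) for invariant almost complex structures on
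quasitoric manifolds.

Section \ref{model} fixes a model for $DJ(K)$, and Section \ref{construction}
constructs $\xi$ and $\rho_\omega$. In Section \ref{uniqueness} we deduce Theorems
\ref{thm2} and \ref{thm3} from a statement about maps into completed classifying
spaces. That statement is proved in Section \ref{complete}, which contains the
induction. Section \ref{cxstructure} deals with Theorem \ref{thm4}.

Throughout, connected means nonempty and path connected. A \emph{fiber} of a map is
its homotopy fiber over any point of the target.

\section{A model for $DJ(K)$}\label{model}

Let $T$ be the circle group and $BT=\C P^\infty$, with base point
$*=[1:0:0:\cdots]$. For $\alpha\subseteq[m]$, let $BT^\alpha\subseteq BT^m$ consist
of the points whose coordinates outside $\alpha$ equal $*$. We use the model
$$
DJ(K)=\bigcup_{\alpha\in K}BT^\alpha\subseteq BT^m
$$
of Buchstaber and Panov \cite[Theorem 6.29]{bupa}, and the same formula for
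subcomplexes of $K$. This is a connected CW complex with cells in even dimensions
only.

Let $\lambda_i$ be the pull back of the hyperplane bundle along the $i$-th
projection. Then $v_i=c_1(\lambda_i)$ and $\lambda=\bigoplus_{i=1}^m\lambda_i$. We
write $\lambda_\alpha$ for the bundle $\bigoplus_{i\in\alpha}\lambda_i$ over
$BT^\alpha$. The monomials supported on faces form a basis of $\Z[K]$. Hence a class
in $\Z[K]$ is determined by its restrictions to the polynomial rings
$\Z[\alpha]=H^*(BT^\alpha;\Z)$, $\alpha\in K$.

The \emph{deletion}, the \emph{star} and the \emph{link} of a vertex $u$ are
$$
D=\{\alpha\in K: u\notin\alpha\},\qquad
C=\{\alpha\in K:\alpha\cup\{u\}\in K\},\qquad L=D\cap C .
$$
Both $D$ and $L$ have fewer vertices than $K$. The definitions give
\begin{equation}\label{cut}
\begin{gathered}
DJ(K)=DJ(D)\cup DJ(C),\qquad DJ(L)=DJ(D)\cap DJ(C),\\
DJ(C)=BT\times DJ(L).
\end{gathered}
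\end{equation}

\section{Geometric construction of $\xi$ and $\rho_\omega$}\label{construction}

The first homogeneous coordinate is a section of the hyperplane bundle over $BT$.
It vanishes on a hyperplane $H$ which misses the base point, and the inclusion
$H\subset BT$ is a homotopy equivalence. Let $z_i$ be the corresponding section of
$\lambda_i$. At each point of $DJ(K)$ the set $\{i:z_i=0\}$ is a face of $K$. So at
least $m-n$ of the $z_i$ are nonzero, with equality precisely on the subspaces
$H^\mu\subset BT^\mu$, $\mu\in M_K$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the sections
$$
\sigma_k=(1^kz_1,\,2^kz_2,\,\dots,\,m^kz_m),\qquad k\geq0,
$$
of $\lambda$. By Vandermonde's determinant, $\sigma_0,\dots,\sigma_{k-1}$ are
linearly independent at a point if and only if at least $k$ of the $z_i$ are nonzero
there. Thus $\sigma_0,\dots,\sigma_{m-n-1}$ span a trivial subbundle of dimension
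$m-n$. Let $\xi$ be the quotient. Then $\lambda\cong\xi\oplus\C^{m-n}$, so
$c(\xi)=c(K)$ and $p(\xi_\R)=p(K)$. In particular the classes
$c_n(\xi)=\sum_{\mu\in M_K}v_\mu$ and $p_n(\xi_\R)=(-1)^n\sum_{\mu\in M_K}v_\mu^2$
are nonzero.
\end{proof}

\begin{prop}\label{existence}
For each $\omega\colon M_K\to\{\pm1\}$ there is an oriented bundle $\rho_\omega$
over $DJ(K)$ with $\rho_\omega\oplus\R\cong\xi_\R\oplus\R$ and
$e(\rho_\omega)=e_\omega(K)$.
\end{prop}

\begin{proof}
Let $\sigma$ be the image in $\xi$ of the next section $\sigma_{m-n}$. Its zero set
is the union of the $H^\mu$, $\mu\in M_K$. Choose Hermitian metrics on the
$\lambda_i$ and define a real function on $DJ(K)$ by
$$
h=\sum_{\mu\in M_K}\omega(\mu)\prod_{i\notin\mu}|z_i| .
$$
On $H^\mu$ the summand indexed by $\mu$ is nonzero and all others vanish. So $h$ has
the sign $\omega(\mu)$ there, and $(\sigma,h)$ is a nowhere vanishing section of
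$\xi_\R\oplus\R$. Let $\rho_\omega$ be its orthogonal complement, oriented so that
the resulting isomorphism $\rho_\omega\oplus\R\cong\xi_\R\oplus\R$ preserves
orientations.

Over $H^\mu$ the bundle $\rho_\omega$ is $\xi_\R$, with its orientation multiplied by
$\omega(\mu)$. Since $H^\mu\subset BT^\mu$ is a homotopy equivalence,
$e(\rho_\omega)$ restricts to $\omega(\mu)v_\mu\in\Z[\mu]$. For a face $\alpha$ with
$|\alpha|<n$, the class $e(\rho_\omega)^2=(-1)^np_n(\xi_\R)$ restricts to zero in the
domain $\Z[\alpha]$, and hence so does $e(\rho_\omega)$. Thus $e(\rho_\omega)$ and
$e_\omega(K)$ agree on every face.
\end{proof}

\section{Uniqueness properties of $\xi$ and $\rho_\omega$}\label{uniqueness}

For a simply connected space $X$ with finitely generated homotopy groups, let
$\widehat X=\prod_pX^\wedge_p$ be the product of its $p$-adic completions. Then
$\pi_*(\widehat X)=\pi_*(X)\otimes\hZ$, where $\hZ=\prod_p\Z^\wedge_p$
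\cite[Chapter VI]{boka}. We will use the following result.

\begin{thm}[Notbohm \cite{no1}]\label{facts}
Let $S$ be a torus and $G$ a connected compact Lie group.
\nz
(i) Every map $BS\to BG$ is homotopic to $B\phi$ for some homomorphism
$\phi\colon S\to G$.
\nz
(ii) Let $Z$ be the centralizer of the image of a homomorphism $\phi\colon S\to G$.
The homomorphism $S\times Z\to G$, $(x,z)\mapsto\phi(x)z$, induces a weak
equivalence from $\widehat{BZ}$ to the component of $B\phi$ in
$\map(BS,\widehat{BG})$.
\end{thm}

Part (ii) is usually stated for one prime, and we have taken the product over all
primes. For the form with a completed target see \cite{blno}, and also
\cite[Section 3]{jmo}.

Let $G_r$ be one of the three series $U(r)$, $SO(2r+1)$ or $SO(2r)$. A
\emph{$G_r$-bundle} is a complex or oriented real vector bundle of the
corresponding dimension. A $G_r$-bundle over $BT^\alpha$ is \emph{standard} if it is
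isomorphic to the sum of $\lambda_\alpha$ and a trivial bundle. For the two
orthogonal series we only ask for an isomorphism of unoriented real bundles.

\begin{lem}\label{local}
A complex bundle over $DJ(K)$ with total Chern class $c(K)$ is standard over
$BT^\alpha$ for every $\alpha\in K$. So is an oriented real bundle with total
Pontrjagin class $p(K)$.
\end{lem}

\begin{proof}
By Theorem \ref{facts}(i), the restriction to $BT^\alpha$ is a sum of complex line
bundles and, in the real case, possibly a trivial real line. The first Chern
classes $w_k\in\Z[\alpha]$ of these line bundles satisfy
$$
\prod_k(1+w_k)=\prod_{i\in\alpha}(1+v_i)\qquad\text{or}\qquad
\prod_k(1-w_k^2)=\prod_{i\in\alpha}(1-v_i^2)
$$
respectively. By unique factorization, the nonzero $w_k$ are the $v_i$,
$i\in\alpha$, up to order and, in the real case, up to signs. A line bundle is
determined by its first Chern class, and changing the sign of this class does not
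change the underlying unoriented bundle.
\end{proof}

We abbreviate $\widehat{BG_r}$ to $\hB_r$. The next lemma is
\cite[Theorem 4.8]{no}, and we include its short proof.

\begin{lem}\label{mono}
For $r\geq1$, the map $[DJ(K),BG_r]\to[DJ(K),\hB_r]$ is injective.
\end{lem}

\begin{proof}
The groups $\pi_i(BG_r)$ are finitely generated, and finite for odd $i$. So
$\pi_i(BG_r)\to\pi_i(\hB_r)$ is injective for all $i$ and bijective for odd $i$.
Regarding the completion map as an inclusion, we get $\pi_i(\hB_r,BG_r)=0$ for odd
$i$. All cells of $DJ(K)\times[0,1]$ outside the two ends have odd dimension. Hence
a homotopy in $\hB_r$ between two maps into $BG_r$ can be compressed into $BG_r$
relative to its ends \cite[Lemma 4.6]{hatcher}.
\end{proof}

Call a map $BT^\alpha\to\hB_r$ \emph{standard} if its homotopy class comes from a
standard $G_r$-bundle. This property passes to subsets of $\alpha$. Let
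$$
\cS_r(K)\subseteq\map(DJ(K),\hB_r)
$$
be the space of maps whose restrictions to all $BT^\alpha$, $\alpha\in K$, are
standard. It is a union of components. We call the pair $(r,n)$ \emph{exceptional}
if $r=n$ and the series is $SO(2r)$.

\begin{thm}\label{components}
Let $r\geq n$. If $(r,n)$ is not exceptional, then $\cS_r(K)$ is connected. If
$(r,n)$ is exceptional, then $\cS_r(K)$ has at most $2^{|M_K|}$ components.
\end{thm}

We prove this in Section \ref{complete} and first draw the consequences.

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Lemma \ref{local}, applied to a face with $n$ vertices, gives the inequalities
$r\geq n$ and $s\geq2n$. By Lemmas \ref{local} and \ref{mono}, the isomorphism
classes of $G_r$-bundles with total class $c(K)$, respectively $p(K)$, inject into
$\pi_0\cS_r(K)$.

Outside the exceptional case there is therefore at most one such class. This proves
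Theorem \ref{thm2}(i) and (ii), where for $s=2n$ we consider the bundle
$\rho\oplus\R$.

In the exceptional case there are at most $2^{|M_K|}$ classes. The $2^{|M_K|}$
bundles $\rho_\omega$ of Proposition \ref{existence} have total Pontrjagin class
$p(K)$ and distinct Euler classes, so they represent all of them. This proves
Theorem \ref{thm3}. It also shows that the Euler class separates these isomorphism
classes, which gives Theorem \ref{thm2}(iii).
\end{proof}

\section{The complete case}\label{complete}

In this section we allow $K=\{\emptyset\}$, and $n\geq0$ is only an upper bound for
the number of vertices of a face. We still write $M_K$ for the set of faces with
exactly $n$ vertices, which may now be empty.

The induction descends to $r=0$, where we need one convention: the zero vector
space has two orientations. Thus, for the series $SO(2r)$, we take
$$
BG_r=EO(2r)\times_{O(2r)}\{\pm1\},
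$$
with $O(2r)$ acting through the determinant. This is $BSO(2r)$ for $r\geq1$. For
$r=0$ it consists of two points, and we put $\hB_0=BG_0$. For the other two series
$\hB_0$ is a point.

Identify $T$ with $U(1)=SO(2)$ and consider the homomorphisms
$$
\begin{aligned}
G_r&\lra G_{r+1},&\qquad g&\longmapsto g\oplus 1_T,\\
T\times T\times G_{r-1}&\lra G_r,&\qquad (x,a,g)&\longmapsto xa\oplus g .
\end{aligned}
$$
The same formulas make sense for the full orthogonal groups and preserve
determinants, so they are compatible with our convention. Classifying spaces and
completions can be formed functorially and compatibly with products
\cite[Chapter I]{boka}. We obtain maps
$$
j\colon\hB_r\lra\hB_{r+1}\qquad\text{and}\qquad
\kappa\colon BT\times\hT\times\hB_{r-1}\lra\hB_r
$$
with $j\kappa=\kappa(1\times1\times j)$. The map $\kappa(*,*,-)$ is homotopic to
$j$, because $1_T\oplus g$ and $g\oplus1_T$ are conjugate by a fixed element of the
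connected group $G_r$. Composition with $j$ defines a map
$j\colon\cS_r(K)\to\cS_{r+1}(K)$.

Let $r\geq n$, and let $u$ be a vertex of $K$ with deletion $D$, star $C$ and link
$L$. The faces of $L$ have at most $n-1$ vertices. By \eqref{cut}, restriction of
maps gives a pull back square
\begin{equation}\label{square}
\begin{CD}
\cS_r(K) @>>> \cS_r(C)\\
@VVV @VVV\\
\cS_r(D) @>>> \cS_r(L).
\end{CD}
\end{equation}
Its maps are fibrations, so it is a homotopy pull back. The first lemma expresses
the star in terms of the link.

\begin{lem}\label{star}
The map
$$
\Phi\colon\hT\times\cS_{r-1}(L)\lra\cS_r(C),\qquad
\Phi(a,g)(x,y)=\kappa(x,a,g(y)),
$$
is a weak equivalence, and $j\Phi=\Phi(1\times j)$.
\end{lem}

\begin{proof}
Let $Y\subseteq\map(BT,\hB_r)$ be the space of standard maps. The centralizer of
$T\oplus1$ in $G_r$ is $T\times G_{r-1}$. So by Theorem \ref{facts}(ii) the adjoint
$\hT\times\hB_{r-1}\to Y$ of $\kappa$ is a weak equivalence. (For $G_r=SO(2)$ both
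sides have two components, one for each orientation, and the theorem applies to
each.) For every CW complex $X$ we get a weak equivalence
\begin{equation}\label{adjoint}
\map(X,\hT)\times\map(X,\hB_{r-1})\lra\map(X,Y).
\end{equation}
The target is a union of components of $\map(BT\times X,\hB_r)$. For $X=DJ(L)$ it
contains $\cS_r(C)$, since $DJ(L)$ is connected. It remains to find the pairs of
maps $(a,g)$ which correspond to $\cS_r(C)$.

Let $\alpha\in L$. The standard $G_r$-bundles over $BT\times BT^\alpha$ are the sums
$\lambda_u\oplus\gamma$, where $\gamma$ is a standard $G_{r-1}$-bundle over
$BT^\alpha$. Under \eqref{adjoint} for $X=BT^\alpha$, such a sum corresponds to the
pair $(*,\gamma)$. Hence $(a,g)$ yields an element of $\cS_r(C)$ if and only if, on
every $BT^\alpha$ with $\alpha\in L$, the map $a$ is null homotopic and $g$ is
standard.

The condition on $g$ says that $g\in\cS_{r-1}(L)$. The condition on $a$ says that
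$a$ is null homotopic, because $\hT$ is a $K(\hZ,2)$ and $H^2(DJ(L);\hZ)$ is detected
on the vertices of $L$. Finally, $H^0(DJ(L);\hZ)=\hZ$ and $H^1(DJ(L);\hZ)=0$. So the
inclusion of the constant maps is a weak equivalence from $\hT$ to the space of null
homotopic maps $DJ(L)\to\hT$. This proves the first claim, and the second follows
from $j\kappa=\kappa(1\times1\times j)$.
\end{proof}

\begin{prop}\label{stabilization}
Let $r\geq n$, and let $F$ be a fiber of $j\colon\cS_r(K)\to\cS_{r+1}(K)$. If $(r,n)$
is not exceptional, then $F$ is $(r-n)$-connected. If $(r,n)$ is exceptional, then
$F$ has $2^{|M_K|}$ components.
\end{prop}

\begin{proof}
We use induction on the number of vertices, for all $r\geq n\geq0$ at once.

For $K=\{\emptyset\}$ the map is $j\colon\hB_r\to\hB_{r+1}$. Before completion its
fiber is $S^{2r+1}$, or the Stiefel manifold of $2$-frames in $\R^{2r+3}$ or
$\R^{2r+2}$. These spaces are $r$-connected, except for the last one when $r=0$.
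Completion tensors the homotopy groups with $\hZ$, so $F$ is $r$-connected as well.
This also covers the exceptional pairs with $n\geq1$, for which $M_K$ is empty. In
the remaining case $(r,n)=(0,0)$ is exceptional and $M_K=\{\emptyset\}$. Here
$\hB_0$ consists of two points and $\hB_1$ is simply connected, so $F$ has two
components.

Now let $u$ be a vertex of $K$. The maps $j$ form a map from the square
\eqref{square} to the same square for $r+1$. Take fibers over the chosen point of
$\cS_{r+1}(K)$ and its restrictions. This exhibits $F$ as the homotopy pull back of
$$
F_D\lra F_L\longleftarrow F_C .
$$
By Lemma \ref{star}, $F_C$ is weakly equivalent to a fiber of
$j\colon\cS_{r-1}(L)\to\cS_r(L)$. So the induction hypothesis applies to $F_D$ with
the pair $(r,n)$, to $F_C$ with $(r-1,n-1)$, and to $F_L$ with $(r,n-1)$.

The last pair is never exceptional, so $F_L$ is $(r-n+1)$-connected. The fibers of
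$$
F\lra F_D\times F_C
$$
are weakly equivalent to $\Omega F_L$, and hence are $(r-n)$-connected. If $(r,n)$ is
not exceptional, then $F_D$ and $F_C$ are $(r-n)$-connected, and therefore so is
$F$. If $(r,n)$ is exceptional, we still have $\pi_0F\cong\pi_0F_D\times\pi_0F_C$.
This set has $2^k\cdot2^l$ elements, where $k$ counts the faces of $D$ with $n$
vertices and $l$ counts the faces of $L$ with $n-1$ vertices. Since $k+l=|M_K|$, the
induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
Suppose that $(r,n)$ is not exceptional. We again use induction on the number of
vertices, starting with the connected space $\cS_r(\{\emptyset\})=\hB_r$. For a
vertex $u$ of $K$, the composition
$$
\cS_{r-1}(L)\xrightarrow{\ \Phi(*,-)\ }\cS_r(C)\lra\cS_r(L)
$$
is homotopic to $j$. By Proposition \ref{stabilization} for the pair $(r-1,n-1)$,
its fibers are connected. Equivalently, it is bijective on $\pi_0$ and surjective on
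$\pi_1$ for every base point. The first map is bijective on $\pi_0$ by Lemma
\ref{star}. It follows that the second map has connected fibers too. By
\eqref{square} the same is true of $\cS_r(K)\to\cS_r(D)$. As $\cS_r(D)$ is connected
by induction, so is $\cS_r(K)$.

If $(r,n)$ is exceptional, then $\cS_{r+1}(K)$ is connected by what we have just
shown. So the components of any fiber of $j\colon\cS_r(K)\to\cS_{r+1}(K)$ map onto
the components of $\cS_r(K)$. By Proposition \ref{stabilization}, the fiber has
$2^{|M_K|}$ components.
\end{proof}

\section{Complex structures}\label{cxstructure}

We return to $\dim K=n-1\geq0$. For $f\colon[m]\to\{\pm1\}$, let $\theta_f$ be the
involution of $DJ(K)$ which conjugates the coordinates $i$ with $f(i)=-1$. Then
$\theta_f^*v_i=f(i)v_i$. As in \cite[Section 7]{no}, put $\xi_f=\theta_f^*\xi$. The
realification of $\xi_f$ has total Pontrjagin class $p(K)$ and Euler class $e_f(K)$.

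\begin{prop}\label{classification}
Let $\eta$ be an $r$-dimensional complex bundle over $DJ(K)$ with
$p(\eta_\R)=p(K)$. Then $\eta\cong\xi_f\oplus\C^{r-n}$ for exactly one function $f$.
\end{prop}

\begin{proof}
Write $c_1(\eta)=\sum_if(i)v_i$. This $f$ is the only candidate. The proof of Lemma
\ref{local} shows that, over $BT^\alpha$, the bundle $\eta$ is a sum of line bundles
whose nonzero first Chern classes are $\pm v_i$, one for each $i\in\alpha$. Comparing
first Chern classes, we see that $f(i)=\pm1$ is the sign of $v_i$. Hence
$c(\eta)=\prod_i(1+f(i)v_i)$ on every face, and so in $\Z[K]$. Now
$c(\theta_f^*\eta)=c(K)$, and Theorem \ref{thm2}(i) gives
$\theta_f^*\eta\cong\xi\oplus\C^{r-n}$. Applying $\theta_f^*$ once more proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Proposition \ref{classification}, the complex structures for $\rho$ correspond to
the functions $f$ such that $(\xi_f\oplus\C^{r-n})_\R$ is isomorphic to $\rho$ with
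one of its two orientations. For $r>n$ every $f$ has this property, by Theorem
\ref{thm2}(ii). For $r=n$ it is equivalent to $e(\rho)=\pm e_f(K)$, by Theorem
\ref{thm3}.
\end{proof}

\end{document}
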